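\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cc}{c_{\mathrm{crit}}}
\newcommand{\law}{\overset{(d)}{=}}

\title{A short proof of the absorption criterion for a stable Langevin model with diffusive-reflective boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabir and Profeta determined when the bounces of a stable Langevin particle on a diffusive-reflective wall accumulate in finite time, and which moments of the accumulation time are finite. This note gives a short and self-contained proof of their theorem. One linear recursion handles the three boundary conditions together, and dominated convergence takes the place of implicit renewal theory. We also prove the two properties of the free excursion on which the theorem rests. The harder one, which contains the persistence exponent of Profeta and Simon, follows from a good-$\lambda$ inequality.
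\end{abstract}

\section{Introduction}

Consider a strictly stable L\'evy process $(L_t,\,t\geq0)$ of index $\alpha\in(0,2]$, with $\rho=\PP(L_1\geq0)\in(0,1)$, normalized so that
\begin{equation}\label{eq:Psi}
\EE[e^{ikL_t}]=e^{t\Psi(k)},\qquad \Psi(k)=-k^\alpha e^{i\pi\alpha(1/2-\rho)}\quad\text{for }k>0.
\end{equation}
The admissible parameters satisfy $\alpha|1/2-\rho|<1/2$. In particular $\operatorname{Re}\Psi(k)<0$, and $L_1$ has a bounded density. Given $c,\theta>0$, the position $X$ and the velocity $U$ of a particle moving above a wall placed at $0$ are defined by
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
X_t&=X_0+\int_0^tU_r\,dr,\qquad U_t=U_0+L_t+\sum_{n\geq1}(V_n-U_{\tau_n^-})\ind_{\{\tau_n\leq t\}},\\
V_n&=-\beta_n\,c\,U_{\tau_n^-}+(1-\beta_n)\,\theta^nM_n,
\end{aligned}
\right.
\end{equation}
where $\tau_0=0$ and $\tau_n=\inf\{t>\tau_{n-1};\,X_t=0\}$. The initial condition, the process $L$ and the following two sequences are independent:
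\begin{enumerate}
\item the $\beta_n$ are i.i.d. with $\PP(\beta_1=1)=p=1-\PP(\beta_1=0)$;
\item the $M_n$ are i.i.d. and a.s. positive, with $\EE[M_1^\alpha]<\infty$.
\end{enumerate}
Thus the particle leaves its $n$th impact with velocity $V_n$. With probability $p$ it is reflected with restitution coefficient $c$, and otherwise it is given the fresh velocity $\theta^nM_n$. The question is whether $\tau_\infty=\lim_n\tau_n$ is finite.

\medskip
For Brownian motion and $p=1$, Jacob \cite[Corollary 1]{Jac} proved that the threshold is $c=e^{-\pi/\sqrt3}$. He combined McKean's description of an excursion \cite{McK} with the observation that $\ln V_n$ is a random walk, and we keep this observation. The general model is due to Jabir and Profeta \cite{JP}, whose main result is Theorem \ref{theo:1} below. They treat $p=1$, $p=0$ and $0<p<1$ separately. They expand $V_n$ as a product going back to the last diffusive impact, sum over the index of that impact, and apply Goldie's implicit renewal theorem \cite{Gol} twice to decide which moments are infinite.

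When $p=1$, the time $\tau_\infty$ is a multiple of a perpetuity. Moment criteria for perpetuities are given by Alsmeyer, Iksanov and R\"osler \cite[Theorem 1.4]{AIR}, who attribute the non-negative case to Kellerer. Our use of subadditivity is the same as theirs. For the converse we only use that the terms of a convergent series tend to zero, a remark which may well be folklore.

The proof in \cite{JP} also takes two results from Profeta and Simon \cite{PS}: the law of the velocity at the end of a free excursion, and the tail of its duration. The link between the moments of these two variables was conjectured by Simon \cite{Sim}, and is obtained in \cite{PS} as a consequence of two-sided tail estimates.

\medskip
The purpose of this note is to shorten the whole argument. No result from the papers above is assumed, and the only tools are textbook facts, recalled where they are used.
\begin{itemize}
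\item[$a)$] In Section \ref{sec:2} we derive Theorem \ref{theo:1} from the two excursion properties by means of a first-order recursion for the moments of $V_n$. The same recursion gives the growth rates of $\tau_n$ found in \cite{JP}.
\item[$b)$] In Section \ref{sec:3} we prove the two properties. For the velocity we follow the occupation-time idea of \cite{PS}, with a complex starting point that removes the oscillatory integrals. We then compare the duration with the velocity directly, through a good-$\lambda$ inequality. This technique is due to Burkholder and Gundy \cite{BG}, and was applied to Brownian exit times by Burkholder \cite{Bur}. We are not aware of an earlier use of it for integrated stable processes.
\end{itemize}

\section{Behavior of $(\tau_n,\,n\geq1)$ when starting from $\{0\}\times(0,\infty)$}\label{sec:2}

Throughout, $X_0=0$ and $V_0=U_0>0$, with $\EE[U_0^\alpha]<\infty$. We set
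\[
\gamma=\frac{\alpha(1-\rho)}{1+\alpha},\qquad \eta=\frac{1-\rho}{1+\alpha\rho}\in(0,1),\qquad \cc=e^{-\pi\cot(\pi\gamma)}.
\]
The duration and the final velocity of a free excursion started with unit velocity are
\[
\xi=\inf\Big\{t>0;\ t+\int_0^tL_r\,dr=0\Big\},\qquad \ell=1+L_\xi.
\]
We shall use the following two properties, which are proved in Section \ref{sec:3}.
\begin{itemize}
\item[(A)] Almost surely $0<\xi<\infty$, $L$ is continuous at $\xi$, and $\ell<0$. Moreover
\[
\EE[|\ell|^q]=\frac{\sin(\pi\gamma(1+q))}{\sin(\pi(1-\gamma)(1+q))}\qquad\text{for }-1<q<\alpha\eta,
\]
and $\EE[|\ell|^q]=\infty$ for $q\geq\alpha\eta$.
\item[(B)] For $\lambda>0$, we have $\EE[\xi^\lambda]<\infty$ if and only if $\lambda<\eta$.
\end{itemize}
By (A), $\ln|\ell|$ has finite variance, and differentiation at $q=0$ gives
\begin{equation}\label{eq:log}
\EE[\ln|\ell|]=\pi\cot(\pi\gamma)=-\ln\cc.
\end{equation}

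Let $(\Ff_t)$ be the usual augmentation of the filtration of $L$, with $U_0$ and all the $(\beta_n,M_n)$ placed in $\Ff_0$. If $\tau_{n-1}$ is finite and $V_{n-1}>0$, the strong Markov property and scaling show that
\[
t\longmapsto V_{n-1}^{-1}\big(L_{\tau_{n-1}+V_{n-1}^\alpha t}-L_{\tau_{n-1}}\big)
\]
is a copy of $L$ independent of $\Ff_{\tau_{n-1}}$. Let $(\xi_n,\ell_n)$ be the pair $(\xi,\ell)$ built from this copy. It is $\Ff_{\tau_n}$-measurable, and
\begin{equation}\label{eq:rec}
\tau_n-\tau_{n-1}=V_{n-1}^\alpha\,\xi_n,\qquad V_n=\beta_n\,c\,|\ell_n|\,V_{n-1}+(1-\beta_n)\,\theta^nM_n .
\end{equation}
By (A) and induction, \eqref{eq:rec} holds for every $n\geq1$, and the quadruples $(\xi_n,\ell_n,\beta_n,M_n)$ are i.i.d. and independent of $U_0$.

\subsection{Absorption in finite time}

\begin{thm}[Jabir and Profeta \cite{JP}]\label{theo:1}
Let $0<\lambda<1$.
\begin{enumerate}
\item For $p=1$, we have $\tau_\infty<\infty$ a.s. if and only if $c<\cc$, and
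\[
\EE[\tau_\infty^\lambda]<\infty\quad\Longleftrightarrow\quad c<\cc\ \text{ and }\ c^{\alpha\lambda}\EE[|\ell|^{\alpha\lambda}]<1.
\]
\item For $p=0$, we have $\tau_\infty<\infty$ a.s. if and only if $\theta<1$, and
\[
\EE[\tau_\infty^\lambda]<\infty\quad\Longleftrightarrow\quad \theta<1\ \text{ and }\ \lambda<\eta.
\]
\item For $0<p<1$, we have $\tau_\infty<\infty$ a.s. if and only if $\theta<1$, and
\[
\EE[\tau_\infty^\lambda]<\infty\quad\Longleftrightarrow\quad \theta<1\ \text{ and }\ p\,c^{\alpha\lambda}\EE[|\ell|^{\alpha\lambda}]<1.
\]
\end{enumerate}
In each case, when the condition for finiteness fails, $\tau_\infty=\infty$ a.s.
\end{thm}

The three moment conditions are instances of one lemma. Put
\[
\kappa(\lambda)=p\,c^{\alpha\lambda}\,\EE[|\ell|^{\alpha\lambda}],\qquad\text{with }\kappa(\lambda)=0\text{ if }p=0.
\]

\begin{lem}\label{lem:main}
For $0<\lambda<1$, we have $\EE[\tau_\infty^\lambda]<\infty$ if and only if
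\begin{equation}\label{eq:crit}
\lambda<\eta,\qquad \kappa(\lambda)<1,\qquad\text{and}\qquad (p=1\ \text{ or }\ \theta<1).
\end{equation}
\end{lem}

\begin{proof}
Since $\tau_\infty\geq U_0^\alpha\xi_1$, the condition $\lambda<\eta$ is necessary by (B), and we assume it. Then $\EE[\xi^\lambda]$ and $\kappa=\kappa(\lambda)$ are finite. Set
\[
a_n=\EE[V_n^{\alpha\lambda}],\qquad b_n=(1-p)\,\theta^{\alpha\lambda n}\,\EE[M_1^{\alpha\lambda}],
\]
so that $0<a_0<\infty$. As $\beta_n\in\{0,1\}$, \eqref{eq:rec} gives
\begin{equation}\label{eq:an}
\EE[(\tau_{n+1}-\tau_n)^\lambda]=\EE[\xi^\lambda]\,a_n,\qquad a_n=\kappa\,a_{n-1}+b_n.
\end{equation}

If \eqref{eq:crit} holds, then $\sum_{n\geq0}a_n=(a_0+\sum_{n\geq1}b_n)/(1-\kappa)<\infty$. By subadditivity of $x\mapsto x^\lambda$, we get $\EE[\tau_\infty^\lambda]\leq\EE[\xi^\lambda]\sum_{n\geq0}a_n<\infty$.

Conversely, suppose $\EE[\tau_\infty^\lambda]<\infty$. The variables $(\tau_{n+1}-\tau_n)^\lambda$ tend to $0$ a.s. and are dominated by $\tau_\infty^\lambda$, so $a_n\to0$. Since $a_n\geq\kappa^na_0$, this forces $\kappa<1$. Since $a_n\geq b_n$, it forces $p=1$ or $\theta<1$.
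\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
By (A) and \eqref{eq:log},
\[
\kappa(\lambda)=p\,\big(1+\alpha\lambda\ln(c/\cc)+o(\lambda)\big)\qquad\text{as }\lambda\to0.
\]
If $p<1$ and $\theta<1$, or if $p=1$ and $c<\cc$, then \eqref{eq:crit} holds for small $\lambda$. Hence $\tau_\infty<\infty$ a.s.

If $p<1$ and $\theta\geq1$, then $\tau_\infty\geq\sum_{n\geq1}(1-\beta_n)M_n^\alpha\xi_{n+1}$. The terms are i.i.d., non-negative and not a.s. zero, so $\tau_\infty=\infty$ a.s.

If $p=1$ and $c\geq\cc$, then $\ln(V_n/V_0)$ is a random walk whose steps have mean $\ln(c/\cc)\geq0$. Such a walk is a.s. non-negative infinitely often \cite[Section XII.2]{Fel}, say at the stopping times $N_1<N_2<\cdots$. The $\xi_{N_k+1}$ are i.i.d. copies of $\xi$, so $\tau_\infty\geq V_0^\alpha\sum_k\xi_{N_k+1}=\infty$ a.s.

The moment statements are Lemma \ref{lem:main}, in view of two remarks. When $p>0$, the inequality $\kappa(\lambda)<1$ implies $\lambda<\eta$ by (A). When $p=1$, a finite moment implies $c<\cc$ by the previous paragraph.
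\end{proof}

\subsection{Growth of $(\tau_n,\,n\geq1)$}

Although it plays no role in the proof of Theorem \ref{theo:1}, we also recover the companion result of \cite{JP}.

\begin{thm}[Jabir and Profeta \cite{JP}]\label{theo:2}
The following limits hold a.s.
\begin{enumerate}
\item Let $p=1$.
\begin{enumerate}
\item If $c>\cc$, then $n^{-1}\ln\tau_n\to\alpha\ln(c/\cc)$.
\item If $c=\cc$, then $n^{-1/\lambda}\ln\tau_n\to0$ for $0<\lambda<2$.
\end{enumerate}
\item Let $0\leq p<1$.
\begin{enumerate}
\item If $\theta>1$, then $n^{-1}\ln\tau_n\to\alpha\ln\theta$.
\item If $\theta=1$, then $n^{-1/\lambda}\tau_n\to0$ whenever $0<\lambda<\eta$ and $\kappa(\lambda)<1$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
For $p=1$, the law of the iterated logarithm gives $\ln V_n=n\ln(c/\cc)+O(\sqrt n\ln n)$. By (B) and the Borel--Cantelli lemma, $\ln^+\xi_n=O(\ln n)$. The inequalities $\tau_1\leq\tau_n\leq n\max_{k<n}V_k^\alpha\xi_{k+1}$ then yield 1(b) and the upper bound in 1(a).

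In case 2(a), choose $\lambda<\eta$ with $\kappa(\lambda)<1$. By \eqref{eq:an} and subadditivity, $\EE[\tau_n^\lambda]=O(\theta^{\alpha\lambda n})$. Hence $\sum_nn^{-2}\theta^{-\alpha\lambda n}\tau_n^\lambda<\infty$ a.s., which gives the upper bound.

For the lower bounds, let $Y_k=\xi_{k+1}$ in case 1(a) and $Y_k=(1-\beta_k)M_k^\alpha\xi_{k+1}$ in case 2(a). Choose $\delta>0$ with $\PP(Y_1>\delta)>0$, and let $k_n$ be the last $k<n$ with $Y_k>\delta$. The law of large numbers gives $k_n/n\to1$. It remains to note that $\tau_n\geq\delta V_{k_n}^\alpha$ in the first case and $\tau_n\geq\delta\theta^{\alpha k_n}$ in the second.

In case 2(b), choose $\mu\in(\lambda,\eta)$ with $\kappa(\mu)<1$. By \eqref{eq:an}, $\EE[(\tau_n-\tau_{n-1})^\mu]$ is bounded. By subadditivity, $\sum_nn^{-1/\lambda}(\tau_n-\tau_{n-1})$ has a finite moment of order $\mu$, and Kronecker's lemma completes the proof.
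\end{proof}

\section{The first excursion of the free Langevin process}\label{sec:3}

It remains to prove (A) and (B). Under $\PP_{(x,u)}$, the free process is the strong Markov process $(A_t,W_t)=(x+ut+\int_0^tL_r\,dr,\ u+L_t)$. We write $\PP$ for $\PP_{(0,1)}$, so that $\xi$ is the first return of $A$ to $0$ and $\ell=W_\xi$. The integral $\int_0^tL_r\,dr=\int_0^t(t-r)\,dL_r$ has characteristic exponent $t^{1+\alpha}\Psi/(1+\alpha)$. Hence, for fixed $t>0$,
\begin{equation}\label{eq:At}
A_t\law x+t\,(u+L_{t/(1+\alpha)})\law x+ut+(1+\alpha)^{-1/\alpha}\,t^{1+1/\alpha}L_1.
\end{equation}
For $s\in(0,1)$, set
\[
\nu=\frac{\alpha+s}{1+\alpha}\in(0,1),\qquad \phi(x)=|x|^{-\nu}\ind_{\{x<0\}},\qquad J_t=\int_t^\infty\phi(A_r)\,dr.
\]
Since $L_1$ has a bounded density, $\sup_y\EE[|y+L_1|^{-\nu}]<\infty$. As $\nu(1+1/\alpha)=1+s/\alpha$, integrating in time with \eqref{eq:At} gives
\begin{equation}\label{eq:unif}
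\sup_{x,u\in\RR}\EE_{(x,u)}[J_t]\leq C\,t^{-s/\alpha},\qquad t>0,
\end{equation}
where $C$ depends only on $\alpha$, $\rho$ and $s$. Both (A) and (B) will come from the fact that $\phi(A_r)$ vanishes before time $\xi$.

\subsection{The final velocity}

\begin{prop}\label{prop:A}
Property {\rm(A)} holds.
\end{prop}

We first compute $G(u)=\EE_{(0,u)}[J_0]$. The formula and the way it is used are due to Profeta and Simon \cite[Sections 2 and 3.1]{PS}.

\begin{lem}\label{lem:G}
We have $G(0)=\infty$. Moreover, there is $K\in(0,\infty)$ such that, for all $u>0$,
\[
G(u)=K\sin\big(\pi\gamma(1-s)\big)\,u^{-s},\qquad G(-u)=K\sin\big(\pi(1-\gamma)(1-s)\big)\,u^{-s}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:At}, $\EE_{(0,0)}[\phi(A_t)]$ is a positive multiple of $t^{-1-s/\alpha}$, so $G(0)=\infty$. Now let $u\neq0$. Again by \eqref{eq:At},
\[
G(u)=(1+\alpha)^{1-\nu}\int_0^\infty t^{-\nu}\,\EE[\phi(u+L_t)]\,dt.
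\]
Put $a=\alpha(1-\nu)=\nu-s$, so that $0<a<\nu<1$ and $a(1-\rho)=\gamma(1-s)$. Scaling and the substitution $y=t^{1/\alpha}L_1$ give
\begin{equation}\label{eq:dom}
\int_0^\infty t^{-\nu}\,\EE[|u+L_t|^{-\nu}]\,dt\leq\alpha\,\EE[|L_1|^{-a}]\int_\RR|y|^{a-1}|u+y|^{-\nu}\,dy<\infty.
\end{equation}

For $\operatorname{Im}z>0$ and $b>0$, the principal power satisfies
\[
\int_0^\infty k^{b-1}e^{ikz}\,dk=\Gamma(b)\,e^{i\pi b/2}z^{-b}.
\]
We use this with $b=\nu$, then integrate in $t$ by means of \eqref{eq:Psi}, and use it once more with $b=s$:
\begin{align*}
\int_0^\infty t^{-\nu}\,\EE[(z+L_t)^{-\nu}]\,dt
&=\frac{e^{-i\pi\nu/2}}{\Gamma(\nu)}\int_0^\infty k^{\nu-1}e^{ikz}\int_0^\infty t^{-\nu}e^{t\Psi(k)}\,dt\,dk\\
&=\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,e^{-i\pi\nu/2-i\pi a(1/2-\rho)}\int_0^\infty k^{s-1}e^{ikz}\,dk\\
&=\frac{\Gamma(1-\nu)\Gamma(s)}{\Gamma(\nu)}\,e^{-i\pi\gamma(1-s)}\,z^{-s}.
\end{align*}
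Fubini's theorem applies because $\operatorname{Im}z>0$ and $\operatorname{Re}\Psi(k)$ is a negative multiple of $k^\alpha$.

Take $z=u+i\varepsilon$ and let $\varepsilon\downarrow0$, with the domination provided by \eqref{eq:dom}. For real $y\neq0$, we have $-\operatorname{Im}(y+i0)^{-\nu}=\sin(\pi\nu)\,\phi(y)$. Hence $G(u)$ is a positive multiple, independent of $u$, of
\[
-\operatorname{Im}\big(e^{-i\pi\gamma(1-s)}(u+i0)^{-s}\big).
\]
This equals $\sin(\pi\gamma(1-s))\,u^{-s}$ for $u>0$, and $\sin(\pi\gamma(1-s)+\pi s)\,|u|^{-s}$ for $u<0$. The last sine is $\sin(\pi(1-\gamma)(1-s))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
We have $\xi>0$ by right-continuity of $L$. The process $A$ is continuous and $\PP(A_t=0)=0$ for all $t>0$, so the compensation formula shows that a.s. $L$ has no jump at a zero of $A$. On $\{\xi<\infty\}$, the variable $\ell$ is therefore the derivative of $A$ at $\xi$, and $\ell\leq0$.

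Since $A\geq0$ up to time $\xi$, the strong Markov property gives
\[
G(1)=\EE\big[G(\ell)\,\ind_{\{\xi<\infty\}}\big].
\]
As $G(0)=\infty$, we get $\ell<0$ a.s. on $\{\xi<\infty\}$, and Lemma \ref{lem:G} yields
\begin{equation}\label{eq:mellin}
\EE\big[|\ell|^{-s}\,\ind_{\{\xi<\infty\}}\big]=\frac{\sin(\pi\gamma(1-s))}{\sin(\pi(1-\gamma)(1-s))},\qquad 0<s<1.
\end{equation}
Letting $s\downarrow0$, with the dominating variable $1+|\ell|^{-1/2}$, we find $\PP(\xi<\infty)=1$.

To reach positive exponents, set $\chi=\alpha\eta=\gamma/(1-\gamma)$. We have $\chi\in(0,1)$ because $\alpha(1-2\rho)<1$. Recall the classical integral
\[
\int_0^\infty\frac{x^z\,dx}{x^2+2x\cos(\pi\chi)+1}=\frac{\pi\sin(\pi\chi z)}{\sin(\pi\chi)\sin(\pi z)},\qquad 0<z<1.
\]
With $x=y^{1+\chi}$ and $z=(1-\gamma)(1+q)$, it shows that the density
\[
f(y)=\frac{(1+\chi)\sin(\pi\chi)}{\pi}\;\frac{y^{1+\chi}}{y^{2+2\chi}+2y^{1+\chi}\cos(\pi\chi)+1},\qquad y>0,
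\]
has the moments stated in (A) for $-1<q<\chi$. Its moments of order $q\geq\chi$ are infinite, since $f(y)$ is of order $y^{-1-\chi}$ at infinity. A law on $(0,\infty)$ is determined by its Mellin transform on an open interval where it is finite. So \eqref{eq:mellin} shows that $|\ell|$ has density $f$.
\end{proof}

\subsection{The duration}

\begin{prop}\label{prop:B}
Property {\rm(B)} holds.
\end{prop}

The key point is that a long excursion is unlikely to end with a small speed.

\begin{lem}\label{lem:good}
There is $\varepsilon>0$ such that, for all $t>0$,
\[
\PP(\xi>2t)\leq\PP(|\ell|^\alpha>\varepsilon t)+\tfrac14\,\PP(\xi>t).
\]
\end{lem}

\begin{proof}
Fix any $s\in(0,1)$. The strong Markov property and Lemma \ref{lem:G} give $\EE[J_0\,|\,\Ff_\xi]=G(-1)|\ell|^{-s}$. On the event $\{\xi>2t\}\in\Ff_\xi$ we have $J_0=J_{2t}$. Hence
\[
G(-1)\,\EE\big[|\ell|^{-s}\ind_{\{\xi>2t\}}\big]=\EE\big[J_{2t}\ind_{\{\xi>2t\}}\big]\leq\EE\big[J_{2t}\ind_{\{\xi>t\}}\big]\leq C\,t^{-s/\alpha}\,\PP(\xi>t),
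\]
where the last step uses the Markov property at time $t$ and \eqref{eq:unif}. By Markov's inequality,
\[
\PP(\xi>2t,\ |\ell|^\alpha\leq\varepsilon t)\leq\frac{C\,\varepsilon^{s/\alpha}}{G(-1)}\,\PP(\xi>t),
\]
and it suffices to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $0<\lambda<\eta$, and integrate the inequality of Lemma \ref{lem:good} against $\lambda t^{\lambda-1}dt$ over $(0,T)$. Since $\lambda<1$,
\[
\tfrac12\,\EE[(\xi\wedge T)^\lambda]\leq\EE[((\xi/2)\wedge T)^\lambda]\leq\varepsilon^{-\lambda}\,\EE[|\ell|^{\alpha\lambda}]+\tfrac14\,\EE[(\xi\wedge T)^\lambda].
\]
Subtracting the last term and letting $T\to\infty$, we get $\EE[\xi^\lambda]\leq4\varepsilon^{-\lambda}\EE[|\ell|^{\alpha\lambda}]$, which is finite by (A).

It remains to show that $\EE[\xi^\eta]=\infty$, and a standard dyadic bound is enough. Let $S=\sup_{t\leq1}|L_t|$ and $D_k=\sup_{2^k\leq t\leq2^{k+1}}|L_t-L_{2^k}|$. The variable $S$ has finite moments of all positive orders below $\alpha$ \cite[Example 25.10 and Theorem 25.18]{Sato}, and in particular of order $\alpha\eta$. Each $D_k$ is independent of $\{\xi>2^k\}$ and has the law of $2^{k/\alpha}S$. Moreover
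\[
|\ell|\leq|L_\xi|\leq S+\sum_{k\geq0}D_k\,\ind_{\{\xi>2^k\}}.
\]
Since $\alpha\eta<1$, subadditivity gives
\[
\EE[|\ell|^{\alpha\eta}]\leq\EE[S^{\alpha\eta}]\Big(1+\sum_{k\geq0}2^{k\eta}\,\PP(\xi>2^k)\Big)\leq\EE[S^{\alpha\eta}]\Big(1+\frac{\EE[\xi^\eta]}{1-2^{-\eta}}\Big).
\]
The left-hand side is infinite by (A), hence so is $\EE[\xi^\eta]$.
\end{proof}

\end{document}
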